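\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\K{{\mathcal K}}
\newcommand\ep{\varepsilon}
\newcommand\les{\lesssim}

\begin{document}

\title[Lipschitz and H\"older dependence for NLS]{Lipschitz and H\"older dependence for NLS with a small power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flow of $iu_t+\Delta u+\lambda|u|^\alpha u=0$ in $H^s(\R^N)$, where $0<s\le1$, $s<N/2$ and $0<\alpha\le 4/(N-2s)$. This flow is known to be continuous, and to be locally Lipschitz when $\alpha\ge1$. We prove that it is locally Lipschitz if and only if $\alpha\ge 2s/(2s+1)$. In particular, the energy-critical flow is locally Lipschitz if and only if $N\le8$. Below the threshold, the best H\"older exponent lies between $\alpha$ and $\alpha(1+\frac1{2s})$, and it equals the second number if $N\le 8$ or $\alpha\le 4/(N+2)$. We also remove a restriction from the known continuity theorem for general critical nonlinearities.
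\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the modulus of continuity, in $H^s(\R^N)$, of the map $\varphi\mapsto u$ defined by
\begin{equation}\label{NLS}\tag{NLS}
iu_t+\Delta u+g(u)=0,\qquad u(0)=\varphi .
\end{equation}
Throughout, $N\ge1$ and
\begin{equation}\label{hyp}
0<s\le1,\qquad s<\frac N2,\qquad 0<\alpha\le\frac4{N-2s}.
\end{equation}
The case $\alpha=4/(N-2s)$ is called critical. We mostly consider
\begin{equation}\label{pow}
g(u)=\lambda|u|^\alpha u,\qquad \lambda\in\C\setminus\{0\},
\end{equation}
and occasionally the wider class
\begin{equation}\label{gen}
g\in C^1(\C,\C),\qquad g(0)=0,\qquad |g'(u)|\le A+B|u|^\alpha .
\end{equation}
We call $(q,r)$ admissible if $2/q+N/r=N/2$, $q>2$ and $2\le r<\infty$, and we set
\[
\gamma=\frac{4(\alpha+2)}{\alpha(N-2s)},\qquad \rho=\frac{N(\alpha+2)}{N+s\alpha},\qquad \sigma=\frac{N(\alpha+2)}{N-2s}.
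\]
Then $(\gamma,\rho)$ is admissible and $B^s_{\rho,2}\hookrightarrow L^\sigma$. We start from the following known result.

\begin{thm}[\cite{CW,Kato87,Kato95,CLN,TV,CFH}]\label{known}
Assume either \eqref{pow}, or else \eqref{gen} and $s<1$. For every $\varphi\in H^s$, \eqref{NLS} has a unique maximal solution in $C([0,\Tma),H^s)\cap L^\gamma_{\rm loc}([0,\Tma),B^s_{\rho,2})$.
\begin{enumerate}[{\rm(i)}]
\item Each $\varphi$ has a neighborhood on which, for some $T>0$, the solutions exist on $[0,T]$ and are bounded in $L^\gamma((0,T),B^s_{\rho,2})$.
\item Suppose that $A=0$ in the critical case (this includes \eqref{pow}). Then $\Tma$ is lower semicontinuous. If $T<\Tma(\varphi)$ and $(q,r)$ is admissible, the solution map is continuous at $\varphi$ from $H^s$ to $L^q((0,T),B^s_{r,2})$.
\end{enumerate}
\end{thm}

For $s<1$, part~(ii) is the main theorem of Cazenave, Fang and Han~\cite{CFH}. For $s=1$ the result is usually stated with $W^{1,r}$, and the Besov version follows by Strichartz estimates. In~\cite{CFH} the flow of~\eqref{pow} is also shown to be locally Lipschitz when $\alpha\ge1$, and three questions are raised. Is it Lipschitz for smaller $\alpha$? Is it H\"older continuous? Can the condition $A=0$ be dropped? We answer all three.

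Let $0<T<\Tma(\varphi)$. We say that the flow is \emph{H\"older of order $a$ near $\varphi$ on $[0,T]$} (Lipschitz if $a=1$) when
\[
\sup_{0\le t\le T}\|u(t)-v(t)\|_{H^s}\le C\|u(0)-v(0)\|_{H^s}^a
\]
for all solutions $u,v$ with initial values in some $H^s$ neighborhood of $\varphi$. Our main result is the following.

\begin{thm}\label{main}
Assume \eqref{hyp} and \eqref{pow}, and let $\varphi\in H^s$ and $0<T<\Tma(\varphi)$. The flow is Lipschitz near $\varphi$ on $[0,T]$ if and only if
\[
\alpha\ge\frac{2s}{2s+1}.
\]
In that case it is also Lipschitz into $L^q((0,T),B^s_{r,2})$ for every admissible $(q,r)$.
\end{thm}

Equality is allowed here, even in the critical case. To describe what happens below the threshold, we set
\[
\kappa=\alpha\Bigl(s+\frac12\Bigr),\qquad \theta=\frac\kappa s=\alpha\Bigl(1+\frac1{2s}\Bigr).
\]

\begin{thm}\label{holder}
In the setting of Theorem~$\ref{main}$, suppose $\alpha<2s/(2s+1)$, that is, $\theta<1$. Near $\varphi$ on $[0,T]$, the flow is
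\begin{enumerate}[{\rm(i)}]
\item H\"older of order $\alpha$;
\item not H\"older of any order greater than $\theta$;
\item H\"older of order $\theta$, provided that
\begin{equation}\label{cond}
\max\Bigl\{\frac{(N+2)\alpha}4-1,\ \frac{(N+1)\alpha}2-2\Bigr\}<s\theta^2 .
\end{equation}
\end{enumerate}
Condition \eqref{cond} holds whenever $N\le8$ or $\alpha\le4/(N+2)$.
\end{thm}

\begin{cor}\label{energy}
Let $N\ge3$ and $g(u)=\lambda|u|^{4/(N-2)}u$ with $\lambda\neq0$. The flow is locally Lipschitz in $H^1$ if and only if $N\le8$. For $N\ge9$ it is locally H\"older of order $4/(N-2)$, and of no order greater than $6/(N-2)$.
\end{cor}

\begin{thm}\label{cont}
Assume \eqref{hyp}, \eqref{gen} and $s<1$. The conclusions of Theorem~$\ref{known}$~{\rm(ii)} hold with no restriction on $A$.
\end{thm}

Continuous dependence has been extended to $s>1$ in~\cite{DYC,UW} and to variable coefficients in~\cite{Inada}; see~\cite{PT} for the upper limit of the range of well-posedness. The Lipschitz results for~\eqref{pow} in $H^s$, $s>0$, that we know of all require $\alpha\ge1$. For the energy-critical equation this means $N\le6$. When $N>6$, Tao and Visan~\cite{TV} obtained the H\"older exponent $7/(N-2)^2$. They suggested that $4/(N-2)$ might be reached and that Lipschitz dependence should fail in high dimensions, and left both points open. On the torus, Kwak and Kwon~\cite{KK} proved that in the critical case with $\alpha<1$ and $s\le1$ the flow is not H\"older of any order greater than $\alpha$. The better behavior on $\R^N$ is due to local smoothing.

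The threshold comes from the following example. A slow wave of amplitude $k^{-s-1/2}$ fills a tube of length $k$ and unit cross section, so that its $H^s$ norm is about $k^{-s}$. A wave of frequency $k$ and of the same amplitude travels along the tube, and its $H^s$ norm is about $1$. The presence of the first wave changes the second by $k^{-\kappa}$ in $H^s$. To show that nothing worse occurs, we prove fractional versions of Bourgain's bilinear estimate~\cite{Bourgain}, with a weight $|w|^\beta$, and we sum them over both frequencies without loss.

Several tools are borrowed. We use the spaces $U^p$, $V^p$ of~\cite{KochT,HHK}, directional norms as in~\cite{IK}, and the dyadic decomposition in time of~\cite{KeelT}. The use of time differences in place of space differences goes back to~\cite{Kato87}, and time regularity is also exploited in~\cite{KK,PT}. Theorem~\ref{holder}~(iii) relies on an inequality of Carbery, Iliopoulou and Wang~\cite{CIW}, and Theorem~\ref{holder}~(i) on the non-admissible Strichartz method of~\cite{TV}. The proof of Theorem~\ref{cont} is a finite-difference form of the frequency envelope argument, for which see~\cite{ABITZ}.

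Two questions remain open. When \eqref{cond} fails, which requires $N\ge9$, we only know that the best exponent lies in $[\alpha,\theta]$. Also, we prove nothing for $s>1$.

Section~\ref{prel} recalls the function spaces. The weighted estimates are proved in Section~\ref{weights} and applied to $g(v)-g(u)$ in Section~\ref{diff}. Sections~\ref{upper}--\ref{last} contain the proofs of the theorems.

\medskip
\noindent{\bf Notation.}\quad
The letters $k,m,n$ denote dyadic numbers $\ge1$, and $P_k$ are the inhomogeneous Littlewood--Paley projections. We write $u_k=P_ku$ and $w_k=P_kw$. The spectrum of a function is the support of its Fourier transform in $x$. A function has \emph{frequency $\le m$} if its spectrum lies in $\{|\xi|\le2m\}$. It has \emph{frequency $k$} if its spectrum lies in $\{k/2\le|\xi|\le2k\}$ (in $\{|\xi|\le 2\}$ if $k=1$). The smooth multiplier $\widetilde P_k$ equals $1$ on $\{k/4\le|\xi|\le4k\}$ and is supported in $\{k/8\le|\xi|\le8k\}$. We fix a large dyadic constant $\Lambda=\Lambda(N)$ and write $m\ll k$ for $\Lambda m\le k$. Finally, $\delta_yf=f(\cdot-y)-f$, and $\ep$ denotes a small positive number.

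\section{Function spaces and linear estimates}\label{prel}

Let $I$ be a time interval of length at most $1$. Space-time norms and integrals are taken over $I\times\R^N$ unless stated otherwise. By H\"older's inequality,
\begin{equation}\label{crude}
\iint|f|^\alpha|f_1||f_2|\le\|f\|_{L^\gamma L^\sigma}^\alpha\|f_1\|_{L^\gamma L^\rho}\|f_2\|_{L^\gamma L^\rho}.
\end{equation}

\begin{lem}\label{lin}
Let $w\in C([0,T],L^2)\cap L^\gamma((0,T),L^\rho)$ solve $iw_t+\Delta w=F_1+F_2$, where $|F_1|\le M(1+|f|^\alpha)|w|$ and $\|f\|_{L^\gamma((0,T),L^\sigma)}\le M$. If $(q,r)$ and $(a,b)$ are admissible, then on $(0,T)$
\[
\|w\|_{L^qL^r}\le C\bigl(\|w(0)\|_{L^2}+\|F_2\|_{L^{a'}L^{b'}}\bigr),
\]
where $C$ depends only on $M$, $T$ and the exponents.
\end{lem}

\begin{proof}
Divide $(0,T)$ into a bounded number of short intervals on which $\|f\|_{L^\gamma L^\sigma}$ is small. On each of them apply Strichartz estimates and \eqref{crude}.
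\end{proof}

Let $U^p$ be the atomic space whose atoms are $\sum_i1_{J_i}(t)e^{it\Delta}f_i$, where the $J_i\subset I$ are disjoint intervals and $\sum\|f_i\|_{L^2}^p\le1$. We write $U=U^2$. Let $V$ be the space of right-continuous $f:I\to L^2$ such that $e^{-it\Delta}f(t)$ has finite $2$-variation, normed by this variation plus $\|f\|_{L^\infty L^2}$. We use the following facts from \cite[Section~2]{HHK}. One has $U\hookrightarrow V\hookrightarrow U^p$ for $p>2$. Bounded Fourier multipliers and restrictions to subintervals are bounded on these spaces. If $F\in L^1L^2$ and $\mathcal DF(t)=\int_{\inf I}^te^{i(t-t')\Delta}F(t')\,dt'$, then
\begin{equation}\label{dual}
\|\mathcal DF\|_U\les\sup_{\|z\|_V\le1}\Bigl|\iint F\bar z\Bigr|,\qquad
\|\mathcal DF\|_V\les\sup_{\|z\|_U\le1}\Bigl|\iint F\bar z\Bigr| .
\end{equation}
Summing along arithmetic progressions of step $h$ shows that
\begin{equation}\label{jump}
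\int_{I\cap(I+h)}\|f(t-h)-e^{-ih\Delta}f(t)\|_{L^2}^2\,dt\le h\|f\|_V^2 .
\end{equation}
If $f$ has frequency $\le m$, $2<q\le\infty$ and $2\le r<\infty$, then the inequalities of Strichartz, Bernstein and H\"older give
\begin{equation}\label{str}
\|f\|_{L^qL^r}\les m^{(\frac N2-\frac Nr-\frac2q)_+}\|f\|_V .
\end{equation}
For admissible pairs no frequency restriction is needed. We set
\[
\|f\|_{X^\nu}^2=\sum_kk^{2\nu}\|P_kf\|_U^2,\qquad \|f\|_{Y^\nu}^2=\sum_kk^{2\nu}\|P_kf\|_V^2 .
\]
Thus $X^\nu\hookrightarrow Y^\nu\hookrightarrow L^qB^\nu_{r,2}$ for admissible $(q,r)$. Moreover, $Y^s\hookrightarrow L^qL^r$ for $q,r$ as in \eqref{str} with $\frac N2-\frac Nr-\frac2q\le s$.

\section{Weighted estimates for separated frequencies}\label{weights}

A \emph{frame} is a pair $e=(j,c)$ with $1\le j\le N$ and $c\in\R$. We put $y=x_j-ct$, denote the other space variables by $x'$, and write $L^p_eL^r$ for $L^p_yL^r_{t,x'}$. When $c=0$ we write $L^p_jL^r$. Plancherel's formula in $(t,x')$, applied to atoms, gives the local smoothing estimate
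\begin{equation}\label{ls}
\|f\|_{L^\infty_eL^2}\les k^{-1/2}\|f\|_U\quad\text{if }|2\xi_j-c|\gtrsim k\text{ on the spectrum of }f.
\end{equation}
A function $z$ with spectrum in $\{|\xi|\approx k\}$ splits, by bounded multipliers, into $N$ pieces $z^j$ with $|\xi_j|\gtrsim k$ on the spectrum of $z^j$.

Let $\chi$ be a bump function adapted to a cube of side $\approx m$ with center $\xi$, and let $e=(j,2\xi_j)$. Let $\tau\ge1$, and let $\omega(t,t')$ be bounded by $1$ and vanish unless $\langle m^2(t-t')\rangle\approx\tau$. Set
\[
\K F(t)=\int_I\omega(t,t')e^{i(t-t')\Delta}\chi(D)F(t')\,dt'.
\]
By stationary phase, the kernel of $\K$ is $O(m^N\tau^{-N/2}\langle m(y-y')/\tau\rangle^{-2})$. Hence
\begin{equation}\label{ker}
\|\K\|_{L^2_{t,x}\to L^2_{t,x}}\les\tau m^{-2},\qquad
\|\K\|_{L^2_eL^1\to L^2_eL^\infty}\les m^{N-1}\tau^{1-\frac N2}.
\end{equation}
Let $\K_k$ be defined in the same way, with $\widetilde P_k^2$ in place of $\chi(D)$. It satisfies the first estimate in \eqref{ker}. If $w,w'$ have frequency $\le m\ll k$, we claim that
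\begin{equation}\label{kerw}
\bigl\||w|\,\K_k\,|w'|\bigr\|_{L^2_{t,x}\to L^2_{t,x}}\les k^{-1}m^{N-1}\tau^{1-\frac N2}\|w\|_U\|w'\|_U .
\end{equation}
Indeed, we may replace $|w|,|w'|$ by $w,w'$. Split $\widetilde P_k^2$ into bumps adapted to cubes of side $m$. The resulting operators $w\K w'$ act between functions with spectrum in a fixed dilate of the cube, so they are almost orthogonal and it suffices to bound one of them. For this we choose $j$ with $|\xi_j|\gtrsim k$ and combine \eqref{ker} with \eqref{ls} for $w$ and $w'$.

We shall use the exponents
\begin{gather*}
\mu_0(\beta)=\max\Bigl\{\frac\beta2,\frac{(N+1)\beta}2-2\Bigr\},\qquad
\mu(\beta)=\kappa+\frac{N+1}2(\beta-\alpha),\\
\mu_1(\beta)=\max\Bigl\{0,\frac{(N+2)\beta}4-1,\frac{(N+1)\beta}2-2\Bigr\}.
\end{gather*}
By \eqref{hyp}, $\mu_0(\alpha)\le\kappa$, with equality only in the critical case.

\begin{lem}\label{single}
Let $w$ have frequency $\le m\ll k$, let $z$ have frequency $k$, and suppose $\|w\|_U,\|z\|_U\le1$. If $0<\beta\le2$ and $2/p=1-\beta/2$, then
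\begin{gather}
\|w\|_{L^2_jL^p}^2\les m^{\mu_0(\beta)},\label{lat}\\
\iint|w|^\beta|z|^2+|w|^2|z|^\beta\les k^{-\beta/2}m^{\mu_0(\beta)},\label{w0}
\end{gather}
with an extra factor $m^\ep$ when $\beta=4/N$. If $0<\beta<1$, then also
\begin{equation}\label{w1}
\iint|w|^\beta|z|^2+|w|^2|z|^\beta\les k^{-\beta/2}m^{\mu_1(\beta)+\ep}.
\end{equation}
\end{lem}

\begin{proof}
By the atomic decomposition, the function that appears squared may be taken to be a free solution. Interpolation in \eqref{ker}, with $\xi=0$, gives
\[
\|\K\|_{L^2_jL^{p'}\to L^2_jL^p}\les m^{\frac{(N+1)\beta}2-2}\tau^{1-\frac{N\beta}4}.
\]
Summing over dyadic $\tau\les m^2$ and using $TT^*$, we obtain \eqref{lat}. The second term of \eqref{w0} is then estimated by H\"older's inequality and \eqref{ls} for the pieces $z^j$.

For the first term, apply the three lines theorem to $|w|^\zeta\K_k|w|^\zeta$, $0\le\operatorname{Re}\zeta\le1$. By \eqref{ker} and \eqref{kerw}, the norm at $\zeta=\beta/2$ is at most $Ck^{-\beta/2}m^{(N+1)\beta/2-2}\tau^{1-N\beta/4}$, and we sum over $\tau$ as before. This proves the bound for every $z=e^{it\Delta}\widetilde P_kf$ with $\|f\|_{L^2}\le1$.

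The integrals in \eqref{w1} are log-convex in $\beta$ and bounded at $\beta=0$. In view of \eqref{w0}, it suffices to treat $\beta=4/(N+2)$, where $\mu_1=0$. We use \cite[Theorem~1.2]{CIW}, which states that for a compact piece of the paraboloid in $\R^{N+1}$ with surface measure $dS$, and for any weight $\Omega\ge0$,
\[
\int_{B_R}\Omega\,|\widehat{f\,dS}|^2\le C_\ep R^\ep\sup_\Theta\|\Omega\|_{L^{(N+2)/2}(\Theta)}\|f\|_{L^2(dS)}^2 .
\]
Here $\Theta$ ranges over the tubes of length $R$ and radius $R^{1/2}$ that are parallel to a normal at some point of the support of $f$. We take $R\approx m^2$, rescale, apply a Galilean transformation, and localize in the usual way to moving balls of radius $m$. If $f$ has spectrum in a ball of radius $O(m)$ centered at $\xi$, this yields
\begin{equation}\label{ciw}
\iint\Omega\,|e^{it\Delta}f|^2\les m^\ep\sup_\Theta\|\Omega\|_{L^{(N+2)/2}(\Theta)}\|f\|_{L^2}^2,
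\end{equation}
where now $\Theta=\{t\in I,\ |x-x_0-2t\xi'|\le1\}$ with $|\xi'-\xi|\les m$.

For the second term of \eqref{w1}, take $\xi=0$ and $\Omega=|z|^\beta$. Each $\Theta$ lies in a slab $|y-y_0|\le1$ of the frame $(j,2\xi'_j)$, so that $\int_\Theta|z^j|^2\les k^{-1}$ by \eqref{ls}.

For the first term, choose $\phi\approx\langle x\rangle^{-N-1}$ with $\widehat\phi$ compactly supported, and let $\Omega=|w|^\beta*m^N\phi(m\,\cdot)$. Since $w$ has frequency $\le m$, the Plancherel--P\'olya inequality \cite[Chapter~1]{Triebel} gives $|w|^\beta\les\Omega$. Since $\Omega\ge0$ has spectrum in a ball of radius $O(m)$, we have $\iint\Omega|z|^2\les\sum_Q\iint\Omega|z_Q|^2$, where $z_Q$ are the projections of $z$ onto a grid of cubes of side $m$. The tubes in \eqref{ciw} for $z_Q$ have $|\xi'|\gtrsim k$. Thus $\int_\Theta|w|^2\les k^{-1}$ by \eqref{ls}, and \eqref{w1} follows.
\end{proof}

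The next lemma sums over $m$ and allows $z\in V$.

\begin{lem}\label{multi}
Assume $\alpha<1$ and let $\beta$ be sufficiently close to $\alpha$. If $W_m$ has frequency $\le m$, $\sum\|W_m\|_U^2\le1$, and $z$ has frequency $k$, then
\[
\sum_{m\ll k}k^{\beta/2}m^{-\mu(\beta)}\iint|W_m|^\beta|z|^2\les\|z\|_V^2 .
\]
\end{lem}

\begin{proof}
In the subcritical case $\mu_0(\alpha)<\mu(\alpha)$. Let $q>2$ be close to $2$. For a free solution $z$, H\"older's inequality and \eqref{w0} give
\[
\bigl\||W_m|^{\beta/2}z\bigr\|_{L^qL^2}^q\le\|z\|_{L^\infty L^2}^{q-2}\iint|W_m|^{\frac{q\beta}2}|z|^2
\les\bigl(k^{-\frac\beta2}m^{\mu(\beta)-\ep}\bigr)^{\frac q2}\|z(0)\|_{L^2}^q .
\]
This extends to $U^q\supset V$, and the sum over $m$ converges geometrically.

In the critical case $N\ge5$, $\alpha>4/N$ and $\mu(\beta)=(N+1)\beta/2-2$. Fix $4/N<\beta_0<\beta<2$ and set
\begin{equation}\label{am}
a_m=k^{\frac12}m^{-\frac{N+1}2}|W_m|,\qquad T_{m,\beta}f=m\,a_m^{\beta/2}e^{it\Delta}\widetilde P_kf .
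\end{equation}
The proof of \eqref{w0} shows that $T_{m,\beta'}:L^2\to L^2_{t,x}$ is uniformly bounded for $\beta_0\le\beta'\le2$. By H\"older's inequality there is $\vartheta>0$ such that, for every interval $J$,
\begin{equation}\label{short}
\|1_JT_{m,\beta}\|^2\le\|1_JT_{m,2}\|^\beta(m^2|J|)^{1-\frac\beta2},\qquad
\|1_JT_{m,\beta}\|\les\|1_JT_{m,2}\|^\vartheta .
\end{equation}

\emph{Step 1.} We show that $\|T_{m,\beta}T_{n,\beta}^*\|\les(n/m)^\ep$ for $n<m$. Divide time into intervals of length $\ell=m^{-2}(m/n)^{3/2}$. The near part of the operator is the one in which $t$ and $t'$ lie in equal or adjacent intervals, and the far part is the rest. Since $n^2\ell=(n/m)^{1/2}$, the first inequality in \eqref{short} bounds the near part by a positive power of $n/m$.

In the far part $\tau\gtrsim(m/n)^{3/2}$. With $2$ in place of $\beta$, \eqref{kerw} bounds its norm by
\[
C(m/n)^{\frac{N-1}2}(m/n)^{\frac32(1-\frac N2)}=C(n/m)^{\frac N4-1}.
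\]
With $\beta_0$ in place of $\beta$ it is bounded, because the whole operator and its near part are. The three lines theorem gives the claim.

\emph{Step 2.} We show that for some $P<\infty$ and all disjoint intervals $J_i$,
\begin{equation}\label{var}
\sum_i\|1_{J_i}T_{m,\beta}\|^P\les\|W_m\|_U^2 .
\end{equation}
Let $(G_l)$ be a grid of intervals of length $m^{-2}$, and let $h_l=\|1_{G_l}T_{m,2}\|^2\les1$. By \eqref{ls},
\[
\sum_lh_l\les m^{1-N}\sum_j\sum_l\|1_{G_l}W_m\|_{L^2_jL^\infty}^2\les\|W_m\|_U^2 .
\]
It suffices to check the last inequality for free solutions. There it follows by $TT^*$, since by \eqref{ker} the $(l,l')$ block has norm $O(m^{N-1}\langle l-l'\rangle^{1-N/2})$ and $N\ge5$.

Now let $P$ be large and use \eqref{short}. If $J_i\subset G_l$, then $\|1_{J_i}T_{m,\beta}\|^P\les h_l\,m^2|J_i|$. For any other $J_i$, this quantity is at most a constant times the sum of the $h_l$ such that $G_l$ meets $J_i$, and each $G_l$ meets at most two such intervals. This proves \eqref{var}.

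\emph{Step 3.} Let $b(J)=\sup_m\|1_JT_{m,\beta}\|$. The operator $1_JT_{m,\beta}T_{n,\beta}^*1_J$ has norm at most $b(J)^2$, and it also satisfies the bound of Step~1. Taking the geometric mean and applying Schur's test, we get
\[
\sum_m\|1_JT_{m,\beta}f\|_{L^2_{t,x}}^2\les b(J)\|f\|_{L^2}^2 .
\]
By \eqref{var}, $\sum_ib(J_i)^P\les1$. H\"older's inequality now gives the lemma for atoms of $U^{2P'}$, hence for $z\in V$.
\end{proof}

\section{Estimates of $g(v)-g(u)$}\label{diff}

In this section $g$ is given by \eqref{pow} with $\alpha<1$. Then $g'$ is $\alpha$-H\"older continuous, so that
\begin{equation}\label{second}
|g(a+b+c)-g(a+b)-g(a+c)+g(a)|\les\min\{|b|^\alpha|c|,\ |b||c|^\alpha\}.
\end{equation}
Let $u,v$ be solutions on $I=[0,T]$, $T\le1$, with $\|u\|_{X^s},\|v\|_{X^s}\le M$. We set
\[
w=v-u,\qquad \eta=\|u\|_{L^\gamma L^\sigma}+\|v\|_{L^\gamma L^\sigma},\qquad c_n=n^s\|u_n\|_U .
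\]
Let $L\ge\Lambda^2$ be dyadic. The implicit constants may depend on $M$, but not on $L$ or $I$. Given $k$, we write
\[
h=k^{-2},\qquad Df(t)=1_{[h,T]}(t)\bigl(f(t-h)-f(t)\bigr),\qquad w^\flat=\sum_{m\le k/L}w_m .
\]

\begin{lem}\label{red}
Let $0<\nu\le1$, and let $z_k$ have frequency $k$, with $\sum\|z_k\|_V^2\le1$. There exist $\zeta_k$ of frequency $k$, with $\|\zeta_k\|\les\|z_k\|$ in both $U$ and $V$, such that
\[
\sum_kk^\nu\Bigl|\iint(g(v)-g(u))\bar z_k\Bigr|\les(L\eta^\alpha+L^{-\alpha s})\|w\|_{Y^\nu}+\sum_{k\ge L}k^\nu E_k,
\]
where $E_k=\iint\min\{|Du|^\alpha|w^\flat|,\ |Du||w^\flat|^\alpha\}\,|\zeta_k|$.
\end{lem}

\begin{proof}
By \eqref{crude}, the contribution of $g(v)-g(u+w^\flat)$ is at most
\[
C\eta^\alpha\sum_k\sum_{m>k/L}k^\nu\|w_m\|_V\|z_k\|_V\les L\eta^\alpha\|w\|_{Y^\nu}.
\]
It remains to consider $F=g(u+w^\flat)-g(u)$ for $k\ge L$.

On the spectrum of $z_k$ we have $1/4\le h|\xi|^2\le4$, so $e^{ih\Delta}-1$ has a bounded inverse there. Let $\zeta_k=1_{[h,T]}(e^{ih\Delta}-1)^{-1}z_k$, extended by zero, and let $z'=z_k-\zeta_k(\cdot+h)+\zeta_k$. For $h\le t\le T-h$ we have $z'(t)=e^{ih\Delta}\zeta_k(t)-\zeta_k(t+h)$, and the rest of $I$ has measure at most $2h$. Thus $\|z'\|_{L^2_{t,x}}\les k^{-1}\|z_k\|_V$ by \eqref{jump}. Moreover,
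\[
\iint F\bar z_k=\iint F\,\overline{z'}+\iint DF\,\bar\zeta_k .
\]
We write $F=\Gamma_1w^\flat$ and, for $t\ge h$,
\[
DF=\Gamma_2Dw^\flat+\bigl[g(u+Du+w^\flat)-g(u+Du)-g(u+w^\flat)+g(u)\bigr].
\]
Here the real-linear maps $\Gamma_1,\Gamma_2$ are averages of $g'$ evaluated at linear combinations of $u$, $w^\flat$ and their time translates. By \eqref{second}, the bracket contributes $O(E_k)$.

In the other two terms we may replace $\Gamma_i$ by $\widetilde P_k\Gamma_i$. Since $g'$ is H\"older continuous and $\|\delta_yf\|_{L^\gamma L^\rho}\les|y|^s\|f\|_{Y^s}$, we have
\[
\|\widetilde P_k\Gamma_i\|_{L^{\gamma/\alpha}L^{\rho/\alpha}}\les k^{-\alpha s}.
\]
Next, if $f$ has frequency $\le m$, then
\begin{equation}\label{mod}
\iint|\Gamma||f||z|\les m^{1+\alpha s}\|\Gamma\|_{L^{\gamma/\alpha}L^{\rho/\alpha}}
\min\bigl\{\|f\|_V\|z\|_{L^2_{t,x}},\ \|f\|_{L^2_{t,x}}\|z\|_V\bigr\}.
\end{equation}
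To see this, let $1/q=1/2-\alpha/\gamma$ and $1/r=1/2-\alpha/\rho$. Then
\[
\tfrac N2-\tfrac Nr-\tfrac2q=\tfrac{N\alpha}2-1\le1+\alpha s,
\]
and the first bound follows from \eqref{str}. If $N\alpha\le2$, the second follows from $V\hookrightarrow L^qL^r$. Otherwise we put $z$ in the admissible space with time exponent $q$ and apply Bernstein's inequality to $f$, at the cost of $m^{N\alpha/2-1}$.

Finally, by \eqref{jump}, $Dw_m$ is the sum of $(e^{-ih\Delta}-1)w_m$, whose norm in $V$ is $O((m/k)^2\|w_m\|_V)$, and of a function whose norm in $L^2_{t,x}$ is at most $k^{-1}\|w_m\|_V$. Using \eqref{crude} for the former and \eqref{mod} for the rest, we obtain
\[
\Bigl|\iint\Gamma_1w_m\overline{z'}\Bigr|+\Bigl|\iint\Gamma_2Dw_m\bar\zeta_k\Bigr|\les(m/k)^{1+\alpha s}\|w_m\|_V\|z_k\|_V .
\]
After multiplication by $k^\nu$, the sum over $m\le k/L$ and over $k$ is $O(L^{-\alpha s}\|w\|_{Y^\nu})$.
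\end{proof}

To estimate $E_k$, we decompose $Du$. On $[h,T]$, let $f_n=(e^{-ih\Delta}-1)u_n$ if $n<k$ and $f_n=Du_n$ if $n\ge k$. Given $m\le k/L$, let $f^m=\sum_{n<\Lambda m}f_n$. By Duhamel's formula,
\[
Du=f^m+\sum_{n\ge\Lambda m}f_n+R,\qquad R(t)=-i\int_{t-h}^te^{i(t-h-t')\Delta}\sum_{n<k}P_ng(u(t'))\,dt' .
\]
Clearly
\begin{equation}\label{fn}
\|f_n\|_U\les\min\{1,n/k\}^2n^{-s}c_n,\qquad \|f^m\|_U\les k^{-s},\qquad \|f^m\|_{Y^s}\les(m/k)^2 .
\end{equation}
Let $1/p=1/2+\min\{\alpha/2,(1-s)/N\}$. By \eqref{hyp}, $Y^s\hookrightarrow L^{2(1+\alpha)}L^{p(1+\alpha)}$, so $g(u)$ is bounded in $L^2L^p$. Bernstein's inequality then gives $\|R\|_{L^2_{t,x}}\les k^{-1-s}$. Hence, if $W$ has frequency $\le m$ and $\|W\|_U\le1$, it follows from Bernstein's inequality and \eqref{str} that
\begin{equation}\label{R}
\begin{split}
\iint|W|^\alpha|k^sR|^2+|W|^2|k^sR|^\alpha&\les m^{\frac{N\alpha}2}k^{-2}+m^{(\frac{(N+2)\alpha}2-2)_+}k^{-\alpha}\\
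&\les(m/k)^{\frac\alpha2}k^{-\frac\alpha2}m^{\min\{\kappa,\mu_1(\alpha)\}} .
\end{split}
\end{equation}
We shall apply H\"older's inequality to the identity
\begin{equation}\label{H}
|f|^b|W|^a|\zeta|=\bigl(|W|^\alpha|\zeta|^2\bigr)^{\frac12}\bigl(|W|^\alpha|f|^2\bigr)^\vartheta\bigl(|W|^2|f|^\alpha\bigr)^{\frac12-\vartheta},
\end{equation}
where $\alpha\le a\le1$, $b=1+\alpha-a$ and $\vartheta=(b-\alpha/2)/(2-\alpha)\in(0,1/2]$.

\begin{lem}\label{lip}
If $\nu=\min\{s,\kappa\}$, then
\[
\sum_{k\ge L}k^\nu E_k\les\Bigl[L^{-\frac{\alpha s}4}+\Bigl(\sum_{n\ge\sqrt L}c_n^2\Bigr)^{\frac\alpha2}\Bigr]\|w\|_{X^\nu}.
\]
\end{lem}

\begin{proof}
Set $W_m=m^\nu w_m/\|w\|_{X^\nu}$. Since $\nu\le\kappa$, it suffices to estimate
\[
\sum_{k}\sum_{m\le k/L}(k/m)^\kappa\iint|Du|^\alpha|W_m||\zeta_k| .
\]
By \eqref{crude} and \eqref{fn}, $f^m$ contributes $(m/k)^{2\alpha-\kappa}\|W_m\|_U\|\zeta_k\|_V$ to the $(k,m)$ term, and $2\alpha-\kappa\ge\alpha/2$. By \eqref{H} with $a=1$, Lemma~\ref{multi} and \eqref{R}, $R$ contributes $(m/k)^{\alpha/4}\|W_m\|_U\|\zeta_k\|_V$. These terms sum to $O(L^{-\alpha/4})$.

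The contribution of $f_n$ is $k^{\alpha s}S_{k,n}$, where
\[
S_{k,n}=\sum_{m\le k/L,\ m\ll n}k^{\frac\alpha2}m^{-\kappa}\iint|f_n|^\alpha|W_m||\zeta_k| .
\]
There is no gain in $m/k$ here. Instead we use the fact that a given amplitude of $W_m$ is relevant for essentially one value of $k$. On the set where $W_m\ne0$, let $\Phi_{k,m}=a_m^\ep+a_m^{-\ep}$, with $a_m$ as in \eqref{am}. For $a=1$ we have $\frac12+\vartheta=\frac1{2-\alpha}$ and $\frac12-\vartheta=\frac{1-\alpha}{2-\alpha}$. So \eqref{H} remains true if we insert $\Phi_{k,m}$ in the first two parentheses and $\Phi_{k,m}^{-1/(1-\alpha)}$ in the third.

We apply H\"older's inequality jointly in $(m,t,x)$. For $\beta=\alpha\pm\ep$,
\[
k^{\frac\alpha2}m^{-\kappa}a_m^{\pm\ep}|W_m|^\alpha=k^{\frac\beta2}m^{-\mu(\beta)}|W_m|^\beta ,
\]
so Lemma~\ref{multi}, at the frequencies $k$ and $n$, controls the first two factors. For the third we use \eqref{ls} for the pieces of $f_n$. With $p=4/(2-\alpha)$, we obtain
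\begin{gather*}
S_{k,n}\les\max\{1,k/n\}^{\frac\alpha2}\|f_n\|_U^\alpha\|\zeta_k\|_V\,\Xi_k^{\frac{1-\alpha}{2-\alpha}},\\
\Xi_k=\sum_m\sum_jm^{-\kappa}\bigl\|\Phi_{k,m}^{-1/(2-2\alpha)}W_m\bigr\|_{L^2_jL^p}^2 .
\end{gather*}
Any fixed negative power of $\Phi_{k,m}$ has a bounded sum over $k$, uniformly in $(m,t,x)$. Since $p\ge2$, Minkowski's inequality and \eqref{lat} give
\[
\|\Xi\|_{\ell^{p/2}}\les\sum_m\sum_jm^{-\kappa}\|W_m\|_{L^2_jL^p}^2\les1 .
\]
(If $\alpha=4/N$, the loss $m^\ep$ is absorbed because $\mu_0(\alpha)<\kappa$.) In other words, $\Xi_k^{(1-\alpha)/(2-\alpha)}$ is bounded in $\ell^{2/(1-\alpha)}$. By \eqref{fn},
\[
\sum_nk^{\alpha s}S_{k,n}\les\tilde c_k\,\|\zeta_k\|_V\,\Xi_k^{\frac{1-\alpha}{2-\alpha}},\qquad
\tilde c_k=\sum_n\Bigl(\min\Bigl\{\frac nk,\frac kn\Bigr\}^{\frac s2}c_n\Bigr)^\alpha .
\]
By Young's inequality, the norm of $(\tilde c_k)_{k\ge L}$ in $\ell^{2/\alpha}$ is bounded by the bracket in the statement. As $\frac\alpha2+\frac12+\frac{1-\alpha}2=1$, H\"older's inequality in $k$ completes the proof.
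\end{proof}

\begin{lem}\label{hol}
Assume $\theta<1$ and \eqref{cond}. If $\|z_k\|_U\les1$ for all $k$, then $\sum_{k\ge L}k^sE_k\les\|w\|_{X^\kappa}^\theta$.
\end{lem}

\begin{proof}
Let $\alpha\le a\le1$ and $b=1+\alpha-a$. The minimum in $E_k$ is at most $\sum_{m\le k/L}|Du|^b|w_m|^a$. We claim that
\begin{equation}\label{tri}
\iint|Du|^b|w_m|^a|\zeta_k|\les k^{-sb-\frac\alpha2}m^{\mu_1(\alpha)+\ep}\|w_m\|_U^a .
\end{equation}
Since $b\le1$, we may treat the pieces of $Du$ separately. For $R$ we use \eqref{H}, \eqref{w1} and \eqref{R}. For $f_n$ with $n\ge\Lambda m$, \eqref{H} and \eqref{w1} give \eqref{tri} with $(k/n)^{\alpha/4}\|f_n\|_U^b$ in place of $k^{-sb}$. By \eqref{fn} these numbers sum to $O(k^{-sb})$, because $(2-s)b>\alpha/4$. For $f^m$, we normalize $f^m$ and $w_m$ in $U$. Both have frequency $\le\Lambda m\ll k$, so it suffices to apply \eqref{w1} together with
\[
|f|^b|W|^a\le|f|^{1+\alpha}+|W|^{1+\alpha},\qquad |f|^{1+\alpha}|\zeta|\le|f|^\alpha|\zeta|^2+|f|^2|\zeta|^\alpha .
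\]
This proves \eqref{tri}.

Condition \eqref{cond} says that $\mu_1(\alpha)<\theta\kappa$. Hence \eqref{tri} can be summed over $m$ when $a$ is close to $\theta$. With $d=\|w\|_{X^\kappa}$, we get $k^sE_k\les(k^sd)^{a-\theta}d^\theta$. We choose $a=\theta+\ep$ if $k^sd\le1$ and $a=\theta-\ep$ otherwise, and we sum over $k$.
\end{proof}

\section{Proof of the Lipschitz estimate and of Theorem~$\ref{holder}$~(iii)}\label{upper}

If $\alpha\ge1$, the fixed point argument can be run in the norms of order $s$, which gives the Lipschitz estimate; see \cite[Section~5]{CFH}, and use the chain rule when $s=1$. We therefore assume $\alpha<1$.

Fix $\varphi$ and $T<\Tma(\varphi)$. Let $u$ be a solution whose initial value lies in a small neighborhood $\mathcal U$ of $\varphi$, and let $I=[t_0,t_1]\subset[0,T]$ with $|I|\le1$. Recall the standard estimate $\|g(u)\|_{L^{\gamma'}B^s_{\rho',2}}\les\|u\|_{L^\gamma B^s_{\rho,2}}^{\alpha+1}$. (For $s=1$ it follows from $B^1_{\rho,2}\hookrightarrow W^{1,\rho}$ and $W^{1,\rho'}\hookrightarrow B^1_{\rho',2}$.) Together with \eqref{dual}, it shows that for every $K\ge1$
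\begin{equation}\label{tail}
\sum_{n\ge K}c_n^2\les\sum_{n\ge K}n^{2s}\|u_n(t_0)\|_{L^2}^2+\|u\|_{L^\gamma(I,B^s_{\rho,2})}^{2\alpha+2}.
\end{equation}
Taking $K=1$ and using Theorem~\ref{known}~(ii), we get a bound $\|u\|_{X^s}\le M$ that is independent of $u$ and $I$.

The orbit of $\varphi$ over $[0,T]$ is compact in $H^s$. We first choose $L$ large, then a finite partition of $[0,T]$ into short intervals $I$, and finally we shrink $\mathcal U$. By \eqref{tail} and Theorem~\ref{known}~(ii), this makes $L\eta^\alpha$, $L^{-\alpha s/4}$ and $\sum_{n\ge\sqrt L}c_n^2$ as small as we wish. This holds on every interval of the partition and for all solutions $u,v$ starting in $\mathcal U$.

Let $\nu=\min\{s,\kappa\}$. The first inequality in \eqref{dual} and Lemmas~\ref{red} and~\ref{lip} give
\[
\|w\|_{X^\nu(I)}\le C\|w(t_0)\|_{H^\nu}+\tfrac12\|w\|_{X^\nu(I)} .
\]
The left-hand side is finite. By induction over the partition, on each $I$ we have
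\begin{equation}\label{lipnu}
\|w\|_{X^\nu(I)}\les\|w(0)\|_{H^\nu}.
\end{equation}
If $\alpha\ge2s/(2s+1)$, then $\nu=s$, and this proves the positive part of Theorem~\ref{main}.

Now assume $\theta<1$ and \eqref{cond}, so that $\nu=\kappa$. The second inequality in \eqref{dual}, Lemma~\ref{red} at regularity $s$, and Lemma~\ref{hol} give
\[
\|w\|_{Y^s(I)}\le C\|w(t_0)\|_{H^s}+\tfrac12\|w\|_{Y^s(I)}+C\|w\|_{X^\kappa(I)}^\theta .
\]
By \eqref{lipnu} the last term is $O(\|w(0)\|_{H^s}^\theta)$, and Theorem~\ref{holder}~(iii) follows by induction.

It remains to check the last sentence of Theorem~\ref{holder}. If $\alpha\le4/(N+2)$, the left-hand side of \eqref{cond} is nonpositive. If $N\le8$, then $\frac52\alpha-1<2\alpha^2\le s\theta^2$. Moreover, since $\theta<1$,
\[
\frac2\theta+s\theta>2+s\ge\frac{9s}{2s+1}.
\]
Multiplying by $\theta$ gives $\frac92\alpha-2<s\theta^2$.

\section{Proof of Theorem~$\ref{holder}$~(ii)}\label{lower}

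We first work near $\varphi=0$. Fix $\chi\neq0$ with $\widehat\chi\in C_c^\infty(\{|\xi|<1\})$, and write $x=(x_1,x')$. For small $\ep>0$ and large $k$, set
\[
b=\ep k^{-s-\frac12},\qquad \chi_k(x)=\chi(x_1/k,x'),\qquad \varphi_k=be^{ikx_1}\chi_k,\qquad \psi_k=\varphi_k+b\chi_k .
\]
Then $\|\varphi_k\|_{H^s}\approx\ep$, $\|\psi_k-\varphi_k\|_{H^s}\approx\ep k^{-s}$, and $\psi_k-\varphi_k$ is orthogonal to $\varphi_k$ in $L^2$. Let $u,v$ be the solutions with initial values $\varphi_k,\psi_k$, and let $u^0,v^0$ be the corresponding free solutions. By Theorem~\ref{known}~(ii) at the origin, all four functions exist on $[0,T]$ and have norm at most $\eta(\ep)$ in $L^\gamma((0,T),L^\sigma)$, where $\eta(\ep)\to0$ as $\ep\to0$.

Since $|u^0|+|v^0|\les b$, we have $\|g(u^0)\|_{L^1L^2}+\|g(v^0)\|_{L^1L^2}\les b^{\alpha+1}k^{1/2}$. By Lemma~\ref{lin}, the same bound holds for $u-u^0$ and $v-v^0$ in $L^\gamma L^\rho$. Duhamel's formula and \eqref{crude} then give, for $t_0\le\min\{1,T\}$,
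\begin{equation}\label{born}
\int(v-u)\overline{u^0}\,dx\Big|_{t=t_0}=i\int_0^{t_0}\!\!\int\bigl(g(v^0)-g(u^0)\bigr)\overline{u^0}\,dx\,dt+O\bigl(\eta(\ep)^\alpha b^{\alpha+2}k\bigr).
\end{equation}

By Galilean invariance and the Hausdorff--Young inequality,
\[
u^0(t,kx_1,x')=be^{ik^2(x_1-t)}(\chi+O(t)),\qquad (v^0-u^0)(t,kx_1,x')=b(\chi+O(t)),
\]
where the errors are measured in $L^{\alpha+2}$, uniformly in $k$. Thus the inner integral in \eqref{born} equals
\[
\lambda b^{\alpha+2}k\Bigl(\int|\chi|^{\alpha+2}\Psi(k^2(x_1-t))\,dx+O(t)\Bigr),
\]
where $\Psi(\phi)=|1+e^{i\phi}|^\alpha(1+e^{-i\phi})-1$. By symmetry and Jensen's inequality, the mean of $\Psi$ over a period is
\[
\overline\Psi=\frac1{4\pi}\int_0^{2\pi}|1+e^{i\phi}|^{\alpha+2}\,d\phi-1\ge2^{\alpha/2}-1>0 .
\]
As $k\to\infty$, the integral of $|\chi|^{\alpha+2}\Psi$ tends to $\overline\Psi\,\|\chi\|_{L^{\alpha+2}}^{\alpha+2}$, uniformly in $t$.

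We fix $t_0$ small, and then $\ep$ small. For all large $k$, the right-hand side of \eqref{born} has modulus at least $cb^{\alpha+2}k$ with $c>0$. Since $\|u^0(t_0)\|_{H^{-s}}\approx bk^{1/2-s}$, we conclude that
\begin{equation}\label{low}
\|v(t_0)-u(t_0)\|_{H^s}\gtrsim k^{-\kappa}\approx\|\psi_k-\varphi_k\|_{H^s}^\theta,
\end{equation}
with constants independent of $k$.

Now let $\varphi$ be arbitrary, with solution $u^*$, and suppose that the flow is H\"older of order $a$ near $\varphi$ on $[0,T]$. Write $f^y=f(\cdot-y)$. For $\ep$ small, let $u_y,v_y$ be the solutions with initial values $\varphi+\varphi_k^y$ and $\varphi+\psi_k^y$. They are bounded in $L^\gamma((0,T),L^\sigma)$. We have
\[
|g(u^*+u^y)-g(u^*)-g(u^y)|\les|u^*|^\alpha|u^y|+|u^*||u^y|^\alpha .
\]
For fixed $k$, the right-hand side tends to $0$ in $L^{\gamma'}L^{\rho'}$ as $|y|\to\infty$, by \eqref{crude} and the density of compactly supported functions. By Lemma~\ref{lin}, $u_y-u^*-u^y\to0$ in $C([0,T],L^2)$, and likewise for $v_y$. Lower semicontinuity of the $H^s$ norm gives
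\[
\|v(t_0)-u(t_0)\|_{H^s}\le\liminf_{|y|\to\infty}\|v_y(t_0)-u_y(t_0)\|_{H^s}\le C\|\psi_k-\varphi_k\|_{H^s}^a .
\]
Letting $k\to\infty$ and using \eqref{low}, we obtain $a\le\theta$. This proves Theorem~\ref{holder}~(ii) and completes the proof of Theorem~\ref{main}.

\section{Proof of Theorem~$\ref{cont}$ and of Theorem~$\ref{holder}$~(i)}\label{last}

\begin{proof}[Proof of Theorem~$\ref{cont}$]
Let $\mathcal U$ be an open neighborhood and $T$ a time given by Theorem~\ref{known}~(i). Let $u,v$ be the solutions with initial values $\varphi,\psi\in\mathcal U$. Their space translates are also solutions, with the same norms in $L^\gamma L^\sigma$, and Lemma~\ref{lin} applies to the difference of any two of these solutions. For admissible $(q,r)$ we get $\|v-u\|_{L^qL^r}\les\|\psi-\varphi\|_{L^2}$ and
\begin{equation}\label{trans}
\|\delta_yu\|_{L^qL^r}\les\|\delta_y\varphi\|_{L^2},
\end{equation}
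and likewise for $v$. Therefore
\[
\|\delta_y(v-u)\|_{L^qL^r}\les\min\bigl\{\|\psi-\varphi\|_{L^2},\ \|\delta_y\varphi\|_{L^2}\bigr\}+\|\delta_y(\psi-\varphi)\|_{L^2}.
\]
We square this inequality and integrate against $|y|^{-N-2s}dy$. By the finite difference characterization of Besov spaces~\cite{Triebel} and Minkowski's inequality, the left-hand side controls $\|v-u\|_{L^q\dot B^s_{r,2}}^2$. By dominated convergence, the right-hand side tends to $0$ as $\psi\to\varphi$ in $H^s$. So the flow is continuous on $\mathcal U$ up to time $T$.

A compact piece of an orbit is covered by finitely many such neighborhoods. We may therefore iterate with a fixed time step, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{holder}$~{\rm(i)}]
Let $u,v$ start in a small neighborhood of $\varphi$, and set $w=v-u$ and $d=\|w(0)\|_{H^s}$. All norms are taken on $(0,T)$. We claim that for some admissible pair $(a,b)$,
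\begin{equation}\label{pot}
\||w|^\alpha f\|_{L^{a'}L^{b'}}\les d^\alpha\|f\|_{L^aL^b}.
\end{equation}
If $\alpha\le4/N$, take $b=\alpha+2$. Then $a\ge\alpha+2$, and \eqref{pot} follows from Lemma~\ref{lin}.

If $\alpha>4/N$, then $N\ge5$ and $s_c=N/2-2/\alpha\in(0,s]$. Set
\[
\nu=\frac{\alpha s_c}2,\qquad q=\frac{\alpha+2}{1-s_c+\nu},\qquad \frac2a=1-\frac\alpha q,\qquad \frac\alpha p=1-\frac2b,
\]
where $(a,b)$ is admissible, and let $(q,r)$ be admissible. Then $B^{s_c}_{r,2}\hookrightarrow B^\nu_{b,2}\hookrightarrow L^p$. Write $g(v)-g(u)=Gw$ with $G=\int_0^1g'(u+\vartheta w)\,d\vartheta$, and let $H(t)=(\|u(t)\|_{B^{s_c}_{r,2}}+\|v(t)\|_{B^{s_c}_{r,2}})^\alpha$. Since $g'$ is H\"older continuous,
\[
\|G\|_{L^{p/\alpha}}+k^{2\nu}\|\widetilde P_kG\|_{L^{r/\alpha}}\les H .
\]
For $m\ll k$ we use the second bound and Bernstein's inequality for $w_m$, and otherwise we use the first. This gives $\|P_k(Gw_m)\|_{L^{b'}}\les H\min\{1,m/k\}^{2\nu}\|w_m\|_{L^b}$, so that $\|Gw\|_{B^\nu_{b',2}}\les H\|w\|_{B^\nu_{b,2}}$.

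The dispersive estimate and the Hardy--Littlewood--Sobolev inequality now yield, for $t\le T$,
\[
\|w\|_{L^q((0,t),B^\nu_{b,2})}\les d+\bigl\|H\,\|w\|_{B^\nu_{b,2}}\bigr\|_{L^{q/(\alpha+1)}(0,t)} .
\]
The function $H$ is bounded in $L^{q/\alpha}(0,T)$. Dividing $(0,T)$ into intervals on which its norm is small, we obtain $\|w\|_{L^qL^p}\les d$, and \eqref{pot} follows.

By \eqref{second},
\[
|\delta_y(g(v)-g(u))|\les|f|^\alpha|\delta_yw|+|w|^\alpha|\delta_yu|
\]
for some $f$ that is bounded in $L^\gamma L^\sigma$. Lemma~\ref{lin}, \eqref{pot} and \eqref{trans} give
\[
\|\delta_yw\|_{L^\infty L^2}\les\|\delta_yw(0)\|_{L^2}+d^\alpha\|\delta_yu(0)\|_{L^2}.
\]
If $s<1$, we square and integrate against $|y|^{-N-2s}dy$. If $s=1$, we divide by $|y|$ and let $y\to0$. Since also $\|w\|_{L^\infty L^2}\les d$, in both cases $\|w\|_{L^\infty H^s}\les d^\alpha$.
\end{proof}

Corollary~\ref{energy} is the case $s=1$, $\alpha=4/(N-2)$ of Theorems~\ref{main} and~\ref{holder}.

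\end{document}
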